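\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\ot}{\otimes}
\newcommand{\io}{\iota}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\theta}
\newcommand{\de}{\Delta}
\newcommand{\deh}{\hat{\Delta}}
\newcommand{\pih}{\hat{\pi}}
\newcommand{\Ah}{\hat{A}}
\newcommand{\Ahu}{\hat{A}^{\mathrm{u}}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\Vh}{\hat{V}}
\newcommand{\vh}{\hat{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ctil}{\widetilde{C}}
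\newcommand{\Ptil}{\widetilde{P}}
\newcommand{\Br}{B_{\mathrm{r}}}
\newcommand{\Bf}{B_{\mathrm{f}}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\lred}{\mathbin{{}_{\mathrm{r}}\!\ltimes}}
\newcommand{\lfull}{\mathbin{{}_{\mathrm{f}}\!\ltimes}}
\newcommand{\Morita}{\underset{\mathrm{Morita}}{\sim}}
\newcommand{\cst}{C$^*$}
\newcommand{\wst}{W$^*$}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of the imprimitivity theorem\\[1mm]
for locally compact quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

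\bigskip

\begin{abstract}\noindent
Vaes constructed quantum homogeneous spaces and induced \cst-algebras for closed subgroups
of strongly regular locally compact quantum groups, and proved the corresponding theorems of
Mackey and Green, covariantly, for full and reduced crossed products. We give a short proof
of these results in the same generality. The induced algebra is defined by an explicit
formula, which shows that it is equivariantly Morita equivalent to a two-sided crossed product.
\end{abstract}

\section{Introduction}

Let $G_1$ be a closed subgroup of a locally compact (l.c.) group $G$. In the form given to it
by Rieffel \cite{Rieffel}, Mackey's \emph{imprimitivity theorem} \cite{Mackey} says that
$G \lfull C_0(G/G_1)$ is Morita equivalent to $C^*(G_1)$. Green \cite{Green} extended this to
an action of $G_1$ on an arbitrary \cst-algebra $C$:
\begin{equation}\label{eq.green}
G \lfull \Ind C \Morita G_1 \lfull C \; .
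\end{equation}

Vaes \cite[Theorems 6.1, 6.2, 7.2 and 7.3]{Vaes} proved both results, for full and for reduced
crossed products, when $G$ is a strongly regular l.c.\ quantum group. In that setting the
existence of $\Ind C$ is part of the theorem, even for $C=\C$. His proof develops tensor
products of \wst- and \cst-modules with coactions, encodes corepresentations as bicovariant
correspondences, induces corepresentations on \cst-modules, proves a first imprimitivity
theorem for them, and induces coactions of the dual. The algebra $\Ind C$ is then recovered
from its crossed product by a quantum Landstad theorem. Later work, such as
\cite{NV,Kasprzak,Kitamura}, takes this construction as its starting point, and we know of no
other proof in this generality.

The purpose of this paper is to give a direct proof, which needs none of these steps.
For groups, put $P = G_1 \ltimes C_0(G,C)$. Then \eqref{eq.green} follows from
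\begin{equation}\label{eq.plan}
G \ltimes P \cong \K(L^2(G)) \ot (G_1 \ltimes C)
\qquad\text{and}\qquad
\Ind C \Morita P \quad\text{$G$-equivariantly.}
\end{equation}
Deducing imprimitivity theorems from an equivariant Morita equivalence is an idea of Combes
\cite{Combes} and of Curto, Muhly and Williams \cite{CMW}. For quantum groups there are two
obstacles. First, there is no diagonal action on $C_0(G) \ot C$. The algebra $P$ still makes
sense, as a \emph{two-sided crossed product} of the kind studied by Hausser and Nill \cite{HN}
for (quasi-)Hopf algebras. Secondly, there are no compactly supported functions to integrate
over $G_1$. We replace integration by an automatic continuity statement, Lemma \ref{lem.key},
whose proof is a two-line computation with multiplicative unitaries. It allows us to define
$$\Ind C = [\cS P \cS^*] \; ,$$
where $\cS$ is an explicit space of coefficients of the regular corepresentation. The second
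half of \eqref{eq.plan} is implemented by $[\cS P]$.

This reverses the order of \cite{Vaes}, where the equivalence $\Ind C \sim P$ appears, for
$C=\C$, as a corollary of the imprimitivity theorem. We keep three ideas from that paper and
prove what we need of them: a space of intertwiners between the two $L^2$-spaces
\cite[Definition 4.2]{Vaes}, the use of absorption by the regular corepresentation to produce
strictly continuous maps \cite[Lemma 4.5 and Section 7]{Vaes}, and the uniqueness argument of
\cite[Remark 6.8]{Vaes}. The role of $\cS$ is similar to that of a relatively continuous set in
the theory of generalized fixed point algebras \cite{Meyer,Buss}, but we use no result of that
theory.

Section \ref{sec.prelim} contains standard preliminaries. The first half of \eqref{eq.plan} is
proved in Section \ref{sec.two}, and the second half, with Green's theorem, in Section
\ref{sec.green}. Section \ref{sec.mackey} specializes to homogeneous spaces.

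\begin{notation}
Tensor products of \cst-algebras are minimal. Square brackets denote closed linear spans, and a
letter $\om$ inside them runs through all normal functionals. We write
$\Ad(u)(x) = uxu^*$ and use leg numbering, sometimes with an extra leg $0$ in front.

For a Hilbert space $K$ and a \cst-algebra $B$, we identify $\cL(K \ot B)$ with the multiplier
algebra $\M(\K(K) \ot B)$. A map is called \emph{strict} if it is strictly continuous on bounded
sets. If $B \subset \M(B')$ is non-degenerate, we identify $\M(B)$ with the idealizer of $B$ in
$\M(B')$; this inclusion is strict. A leg of an operator \emph{lies in} a von Neumann algebra
$N$ if the operator commutes with $N'$ acting on that leg.
\end{notation}

\section{Preliminaries}\label{sec.prelim}

\subsection{Locally compact quantum groups}

We need the following basic facts from \cite{KV1,KV2}. A l.c.\ quantum group $(M,\de)$ and its
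dual $(\Mh,\deh)$ act on the same Hilbert space $H$ and together generate $\B(H)$. We
abbreviate $\K = \K(H)$. The left regular corepresentation $W \in M \ot \Mh$ satisfies
$$W_{12}W_{13}W_{23} = W_{23}W_{12} \; , \qquad (\de \ot \io)(W) = W_{13}W_{23} \; , \qquad
(\io \ot \deh)(W) = W_{13}W_{12} \; .$$
The spaces $A = [(\io \ot \om)(W)]$ and $\Ah = [(\om \ot \io)(W)]$ are strongly dense
\cst-subalgebras of $M$ and $\Mh$, and $W \in \M(A \ot \Ah)$. Moreover
$[\de(A)(A \ot 1)] = A \ot A$.

Let $J$ and $\Jh$ be the modular conjugations. We have $\Jh A \Jh = A$ and $J \Ah J = \Ah$, and
$\ka = \Ad(\Jh J)$ is an involutive automorphism of $\B(H)$ with $\ka(M) = M'$ and
$\ka(\Mh) = \Mh'$. The right regular corepresentations $V \in \Mh' \ot M$ and
$\Vh \in M' \ot \Mh$ are given by $V_{21} = (\io \ot \ka)(W)$ and $\Vh = (\ka \ot \io)(W^*)$.
For $x \in M$ and $y \in \Mh$,
$$\de(x) = W^*(1 \ot x)W = V(x \ot 1)V^* \; , \qquad
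\deh(y) = W_{21}(1 \ot y)W_{21}^* = \Vh(y \ot 1)\Vh^* \; .$$
It follows that
\begin{equation}\label{eq.swap}
\Ad(WV)(z \ot 1) = \Ad(\Vh_{21})(1 \ot z) \quad\text{for all}\;\; z \in \B(H) \; .
\end{equation}
Indeed, both sides equal $1 \ot z$ when $z \in M$, and both equal $\deh(z)_{21}$ when
$z \in \Mh$.

\subsection{Closed quantum subgroups}

Throughout the paper, $(M_1,\de_1)$ is a \emph{closed quantum subgroup} of $(M,\de)$ in the
sense of \cite{Vaes}. Thus we are given a faithful, normal, unital $^*$-homomorphism
$\pih : \Mh_1 \to \Mh$ with $\deh \pih = (\pih \ot \pih)\deh_1$, which restricts to a
non-degenerate map $\Ah_1 \to \M(\Ah)$. Objects attached to the subgroup carry the index $1$,
except that we write $w,v,\vh$ for its unitaries $W,V,\Vh$. Put
$$w^\pi = (\io \ot \pih)(w) \; , \qquad
Z = (\io \ot \ka)(w^\pi) \in M_1 \ot \Mh' \; , \qquad
T = (\io \ot \ka_1)(Z_{21}^*) \in \Mh' \ot M_1' \; .$$
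Both $w^\pi$ and $Z$ belong to $\M(A_1 \ot \K)$. For groups, they are the representations of
$G_1$ on $L^2(G)$ by left and by right translations. We use four forms of the pentagon equation:
\begin{align}
W_{23}^* \, Z_{12} \, W_{23} &= w^\pi_{13} \, Z_{12} \; , \label{eq.a}\\
\Vh_{23}^* \, Z_{12} \, \Vh_{23} &= Z_{12} \, w^\pi_{13} \; , \label{eq.b}\\
T_{23} \, w_{13} \, T_{23}^* &= Z_{12} \, w_{13} \; , \label{eq.c}\\
T_{12}^* \, v_{23} \, T_{12} &= v_{23} \, Z_{31} \; . \label{eq.d}
\end{align}
For the first two, write $(\io \ot \deh)(w^\pi) = w^\pi_{13}w^\pi_{12}$ as
$\Vh_{23}w^\pi_{12}\Vh_{23}^* = w^\pi_{13}w^\pi_{12}$ and as
$W_{23}w^\pi_{12}W_{23}^* = w^\pi_{12}w^\pi_{13}$, and apply $\ka$ to the second leg. For
\eqref{eq.c}, apply $\ka\pih$ to the second leg of $\vh_{32}w_{13}\vh_{32}^* = w_{12}w_{13}$.
For \eqref{eq.d}, apply $\ka\pih \ot \ka_1 \ot \io$ to $w_{21}w_{32}w_{21}^* = w_{32}w_{31}$.

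The coaction $\al : M \to M \ot M_1$ by right translations is defined by
$(\al \ot \io)(W) = W_{13}w^\pi_{23}$. By \eqref{eq.a}, it is given by
$\al(x) = \Ad(Z_{21})(x \ot 1)$. Multiplying the defining formula on the right by
$1 \ot A_1 \ot \K$ and slicing the third leg, we get $[\al(A)(1 \ot A_1)] = A \ot A_1$.

A normal representation of a von Neumann algebra is contained in a multiple of any faithful
normal one. So there is an isometry $u : H \to L \ot H_1$ with $u\pih(y) = (1 \ot y)u$. For a
\cst-algebra $B$ and $x \in \cL(H_1 \ot B)$ with first leg in $\Mh_1$, put
$(\pih \ot \io)(x) = (u^* \ot 1)(1 \ot x)(u \ot 1)$. This is a strict map into
$\cL(H \ot B)$. Once $B$ is faithfully represented, it is a restriction of the usual normal map
$\pih \ot \io$, so it is a $^*$-homomorphism and does not depend on $u$.

\subsection{Crossed products and regularity}

A \emph{continuous coaction} of $(A,\de)$ on a \cst-algebra $D$ is a non-degenerate
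$^*$-homomorphism $\ga : D \to \M(A \ot D)$ such that $(\io \ot \ga)\ga = (\de \ot \io)\ga$ and
$[\ga(D)(A \ot 1)] = A \ot D$. It need not be injective. A \emph{covariant representation} in
$\M(B)$ consists of a unitary $Y \in \M(A \ot B)$ and a non-degenerate $^*$-homomorphism
$\phi : D \to \M(B)$ with
$$(\de \ot \io)(Y) = Y_{13}Y_{23} \qquad\text{and}\qquad
(\io \ot \phi)\ga(x) = Y^*(1 \ot \phi(x))Y \; .$$
Then $[(\om \ot \io)(Y)\,\phi(D)]$ is a \cst-algebra. The universal covariant representation
gives the \emph{full crossed product} $\Ahu \lfull D$, and the pair $(W \ot 1,\ga)$ in
$\M(\K \ot D)$ gives the \emph{reduced crossed product} $\Ah \lred D$; see \cite{BS}. We write
$\Ah \ltimes D$ in statements that apply to both. The \emph{dual coaction} is the right
coaction of $(\Ah,\deh)$ on $\Ah \ltimes D$ that fixes $\phi(D)$ and sends $Y$ to
$W_{13}Y_{12}$.

A \emph{covariant Morita equivalence} is an imprimitivity bimodule with a compatible coaction
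or, equivalently, a coaction on the linking algebra that fixes the two corner projections and
extends the given coactions. Covariant Morita equivalences are composed by interior tensor
products \cite{KKS}. The following lemma is standard; we include its proof for completeness.

\begin{lemma}\label{lem.corner}
Let $\ga$ be a continuous coaction on $\Lambda$ and let $p \in \M(\Lambda)$ be a projection with
$\ga(p) = 1 \ot p$. Then the natural map
$\Ah \ltimes p\Lambda p \to p(\Ah \ltimes \Lambda)p$ is an isomorphism.
\end{lemma}

\begin{proof}
Only injectivity in the full case is not immediate. It suffices to extend a covariant
representation $(Y,\phi)$ of $p\Lambda p$ on a Hilbert space $K$ to one of $\Lambda$. Extend
$\phi$ to $K' = \Lambda p \ot_\phi K \supset K$ and define, on the \cst-$A$-module $A \ot K'$,
$$U(1 \ot \phi(x))\zeta = (\io \ot \phi)\ga(x)\, Y^*\zeta
\quad\text{for}\;\; x \in \Lambda p \, , \; \zeta \in A \ot K \; .$$
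This map preserves inner products by covariance and has dense range by continuity of $\ga$. So
$U$ is a unitary that extends $Y^*$ and satisfies
$U(1 \ot \phi(x))U^* = (\io \ot \phi)\ga(x)$ for $x \in \Lambda$. The unitaries
$(\de \ot \io)(U)$ and $U_{23}U_{13}$ agree on $A \ot A \ot K$, and both conjugate
$1 \ot 1 \ot \phi(x)$ to $(\de \ot \phi)\ga(x)$. Hence they are equal, and $(U^*,\phi)$ is the
required extension.
\end{proof}

The quantum group is \emph{regular} if $[\Ah A] = \K$. This agrees with the definition in
\cite{BS}, by \cite[Proposition 2.6]{BSV}. A well-known consequence of regularity is
\begin{equation}\label{eq.reg}
[(1 \ot \K)W(A \ot 1)] = A \ot \K \; .
\end{equation}
To see it, slice the third leg of
$[(1 \ot \K \ot \K)W_{12}W_{13}] = [(1 \ot \K \ot \K)W_{12}W_{23}^*]$. This turns the left
side of \eqref{eq.reg} into $[(1 \ot \K)W(1 \ot A)]$. Since $\K = [\K \Jh\Ah\Jh]$, since
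$1 \ot \Jh\Ah\Jh$ commutes with $W$ and since $[\Jh\Ah\Jh A] = \K$, this is
$[(1 \ot \K)W(1 \ot \K)] = A \ot \K$.

The quantum group is \emph{strongly regular} if $\Ahu \lfull A \cong \K$. The covariant
representation $(W,\io)$ of $\de$ on $H$ is irreducible. So strong regularity implies
regularity, and implies that every covariant representation of $\de$ on a Hilbert space is a
multiple of $(W,\io)$.

\section{The two-sided crossed product}\label{sec.two}

From now on we fix a continuous coaction $\eta : C \to \M(A_1 \ot C)$ of the subgroup. Put
$$\Bf = \Ahu_1 \lfull C \qquad\text{and}\qquad
\Br = \Ah_1 \lred C \subset \cL(H_1 \ot C) \; .$$
The letter $B$ stands for either algebra, and $(X,\te)$ for the canonical covariant
representation of $\eta$ in $\M(B)$. Let $\be : B \to \M(B \ot \Ah)$ be the dual coaction
followed by $\io \ot \pih$. It fixes $\te(C)$ and satisfies
$(\io \ot \be)(X) = w^\pi_{13}X_{12}$.

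All coactions of $(A,\de)$ below are given by left translation in the first leg. If
$x \in \cL(H \ot \E, H \ot \E')$ has its first leg in $M$, where $\E,\E'$ are \cst-$C$-modules,
we put
$$\ga(x) = (\de \ot \io)(x) = W_{12}^* \, x_{23} \, W_{12} = V_{12}\, x_{13}\, V_{12}^* \; .$$

\begin{definition}\label{def.model}
A closed space $\cX$ of such operators is \emph{continuous} if
$$[\ga(\cX)(A \ot 1)] = A \ot \cX = [(A \ot 1)\ga(\cX)] \; .$$
Let $N \subset \cL(H \ot \E)$ be a unital \cst-algebra with first leg in $M$. A \emph{model} of
$N$ is a continuous \cst-subalgebra $D \subset N$, acting non-degenerately on $H \ot \E$, such
that $\ga$ is a strict map from $N$ into $\M(\K \ot D)$. Here $N$ has the strict topology of
$\cL(H \ot \E)$.
\end{definition}

A non-degenerate \cst-algebra is continuous exactly when $\ga$ restricts to a continuous
coaction on it. If $\cX$ and $\cY$ are continuous, so are $\cX^*$ and $[\cX\cY]$. Slicing the
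defining equality, or multiplying it by $\K \ot 1$, gives
\begin{equation}\label{eq.slice}
[(\om \ot \io)\ga(\cX)] = \cX \qquad\text{and}\qquad [\ga(\cX)(\K \ot 1)] = \K \ot \cX \; .
\end{equation}

\begin{definition}
For $a \in A$, put $j(a) = T^*(a \ot 1)T = (\io \ot \ka_1)\al(a) \in M \ot M_1'$. Inside
$\cL(H \ot H_1 \ot C)$, define
\begin{align*}
P &= [\, j(A)_{12} \; (1 \ot \Ah_1 \ot 1) \; \eta(C)_{23} \,] \; , \\
\Ptil &= \{\, x \mid \text{the first leg of $x$ lies in $M$ and}\;\;
(\io \ot \io \ot \eta)(x) = \Ad(v_{23}Z_{31})(x_{124}) \,\} \; .
\end{align*}
We call $P$ the \emph{two-sided crossed product}.
\end{definition}

By \eqref{eq.c} we have
\begin{equation}\label{eq.cov}
w_{13}\, j(a)_{23}\, w_{13}^* = (\io \ot j)\bigl(Z(1 \ot a)Z^*\bigr)
= (\io \ot j)(\al(a)_{21}) \; .
\end{equation}
As $[(A_1 \ot 1)\al(A)_{21}] = A_1 \ot A$, slicing the first leg of $w_{13}\,j(A)_{23}$ gives
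$[(1 \ot \Ah_1)j(A)] = [j(A)(1 \ot \Ah_1)]$. The last two factors of $P$ span $1 \ot \Br$,
and $j(A)_{12}$ commutes with $\eta(C)_{23}$. So the three factors can be written in any order.
Hence $P$ is a non-degenerate \cst-algebra, and each factor is a non-degenerate subalgebra of
$\M(P)$.

The first leg of $T$ lies in $\Mh'$, so that $\ga j = (\io \ot j)\de$. Also $\ga$ fixes
$1 \ot \Br$. Hence $P$ is continuous. Finally $P \subset \Ptil$: we have
$j(A)_{12} \subset \Ptil$ by \eqref{eq.d}, and $1 \ot \Br \subset \Ptil$ because
$(\io \ot \eta)(b) = \Ad(v_{12})(b_{13})$ for $b \in \Ah_1 \ot 1$ and for $b \in \eta(C)$.

\begin{proposition}\label{prop.P}
Let $(A,\de)$ be regular.
\begin{enumerate}
\item $P$ is a model of $\Ptil$.
\item There is a canonical isomorphism $\Ah \lred P \cong \K \ot \Br$. If $(A,\de)$ is strongly
regular, there is also a canonical isomorphism $\Ahu \lfull P \cong \K \ot \Bf$.
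\item Through these isomorphisms, $H \ot B$ is a covariant Morita equivalence between
$\Ah \ltimes P$, with the dual coaction, and $(B,\be)$.
\end{enumerate}
\end{proposition}

The proof rests on a single formula. For $x \in \cL(H \ot H_1 \ot C)$, put
$$x^\te = \Ad(X_{23}T_{12})\bigl((\io \ot \io \ot \te)(x)\bigr) \in \cL(H \ot H_1 \ot B) \; .$$
On the \cst-algebra of those $x$ for which the second leg of $x^\te$ lies in $\Mh_1$, define
$$\Theta(x) = \Ad(\Vh_{12})\bigl((\io \ot \pih \ot \io)(x^\te)\bigr)
\in \cL(H \ot H \ot B) \; .$$
Being a composition of strict $^*$-homomorphisms, $\Theta$ is a strict $^*$-homomorphism.

\begin{lemma}\label{lem.key}
\begin{enumerate}
\item There is a non-degenerate $^*$-homomorphism $\Psi : P \to \M(\K \ot B)$ whose extension to
$\M(P)$ satisfies
\begin{equation}\label{eq.Psi}
j(a)_{12} \mapsto a \ot 1 \; , \qquad w_{02} \mapsto Z_{01}X_{02} \; , \qquad
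\eta(c)_{23} \mapsto 1 \ot \te(c) \; .
\end{equation}
\item For $B = \Br$ we have $\Psi = \Ad(T_{12})$, and $\Ad(T_{12})$ is a strict map from the
whole of $\Ptil$ into $\M(\K \ot \Br)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. For $x = j(a)_{12}$, both $x^\te$ and $\Theta(x)$ equal $a \ot 1 \ot 1$. For
$x = \eta(c)_{23}$, which commutes with $T_{12}$, both equal $1 \ot 1 \ot \te(c)$. Next, use
\eqref{eq.c}, the corepresentation identity $X_{23}w_{02}X_{23}^* = w_{02}X_{03}$, and
\eqref{eq.b}. They show that the four steps $\Ad(T_{12})$, $\Ad(X_{23})$, $\pih$ and
$\Ad(\Vh_{12})$ act as follows:
$$w_{02} \;\mapsto\; Z_{01}w_{02} \;\mapsto\; Z_{01}w_{02}X_{03} \;\mapsto\;
Z_{01}w^\pi_{02}X_{03} \;\mapsto\; Z_{01}X_{03} \; .$$
So on the \cst-algebra generated by the three factors of $P$, the map $\Theta$ is defined and
has the form $\Theta(x) = \Psi(x)_{13}$, where $\Psi$ satisfies \eqref{eq.Psi}. As $\Psi$ is
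non-degenerate on each factor, it is non-degenerate on $P$.

2. Now $(X,\te) = (w \ot 1,\eta)$, and $\Br$ occupies the legs $3$ and $4$. Let $x \in \Ptil$
and $y = \Ad(T_{12})(x)$. By \eqref{eq.d}, and by \eqref{eq.swap} for the subgroup,
$$x^\te = \Ad(w_{23}T_{12}v_{23}Z_{31})(x_{124}) = \Ad(w_{23}v_{23})(y_{124})
= \Ad(\vh_{32})(y_{134}) \; .$$
So the second leg of $x^\te$ lies in $\Mh_1$. Put $\vh^\pi = (\io \ot \pih)(\vh)$. Taking
adjoints in \eqref{eq.b}, applying $\ka_1$ to the first leg and renumbering, we get
$\Vh_{12}\vh^\pi_{32}T_{13} = T_{13}\Vh_{12}$. Since the first leg of $x$ lies in $M$ and that
of $\Vh$ in $M'$,
$$\Theta(x) = \Ad(\Vh_{12}\vh^\pi_{32}T_{13})(x_{134}) = \Ad(T_{13}\Vh_{12})(x_{134})
= y_{134} \; .$$
But $\Theta$ is a strict map into $\cL(H \ot H \ot \Br)$. Compressing the second leg by a unit
vector, we see that $x \mapsto y$ is a strict map into $\cL(H \ot \Br)$.
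\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.P}]
By \eqref{eq.Psi}, the algebra $\Psi(1 \ot \Br)$ commutes with $\Mh \ot 1$. Together with
$\ga j = (\io \ot j)\de$, this shows that $(W \ot 1,\Psi)$ is a covariant representation of
$(P,\ga)$. Since $[\Ah A] = \K$ and $(\K(H_1) \ot \K)Z = \K(H_1) \ot \K$, we have
\begin{equation}\label{eq.onto}
[(\Ah \ot 1)\Psi(P)] = [(\K \ot 1)\,(\om \ot \io \ot \io)(Z_{12}X_{13})\,(1 \ot \te(C))]
= \K \ot B \; .
\end{equation}

\emph{The reduced crossed product and statement 1.} Consider the faithful $^*$-homomorphism
$\Gamma(y) = \Ad(V_{12}T_{13}^*)(y_{134})$ on $\cL(H \ot H_1 \ot C)$. It sends
$\Ad(T_{12})(x)$ to $\ga(x)$ for $x \in \Ptil$. It sends $a \ot 1$ to $a \ot 1$ for
$a \in \Ah$, because the first legs of $V$ and $T$ lie in $\Mh'$. By \eqref{eq.onto}, $\Gamma$
restricts to an isomorphism of $\K \ot \Br$ onto $\Ah \lred P$. The latter is non-degenerate in
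$\M(\K \ot P)$, so that $\Gamma : \M(\K \ot \Br) \to \M(\K \ot P)$ is strict. By Lemma
\ref{lem.key}, $\ga = \Gamma \circ \Ad(T_{12})$ is a strict map from $\Ptil$ into
$\M(\K \ot P)$.

\emph{The full crossed product.} By \eqref{eq.onto}, the pair $(W \ot 1,\Psi)$ defines a
surjection $\Phi : \Ahu \lfull P \to \K \ot \Bf$. We show that every covariant representation
$(Y,\phi)$ of $P$ on a Hilbert space factors through $\Phi$. Its restriction to $j(A)_{12}$ is a
covariant representation of $\de$. By strong regularity, we may assume that the Hilbert space is
$H \ot K$, that $Y = W \ot 1$ and that $\phi(j(a)_{12}) = a \ot 1$.

Since $\ga$ fixes $1 \ot \Br$, the algebra $\phi(1 \ot \Br)$ commutes with $\Ah \ot 1$. The
operators $\phi(\eta(c)_{23})$ also commute with $A \ot 1$, so they have the form
$1 \ot \te'(c)$. Let $U \in \M(A_1 \ot \K(H \ot K))$ be the image of $w_{13}$ under
$\io \ot \phi$. Then $Z_{12}^*U$ commutes with $1 \ot \Ah \ot 1$ and, by \eqref{eq.cov}, with
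$1 \ot A \ot 1$. Hence $U = Z_{12}X'_{13}$ for a unitary $X' \in \M(A_1 \ot \K(K))$. Now
$(U,1 \ot \te')$ is a covariant representation of $\eta$, and $Z$ is a corepresentation acting
on the other tensor factor. Cancelling $Z$ in the two defining identities shows that $(X',\te')$
is a covariant representation of $\eta$. Let $\sigma$ be the corresponding representation of
$\Bf$. By \eqref{eq.Psi}, $(Y,\phi)$ is the image of $(W \ot 1,\Psi)$ under $\io \ot \sigma$.
So $\Phi$ is injective.

\emph{Covariance.} Since $(\io \ot \deh)(\Vh) = \Vh_{12}\Vh_{13}$, the formula
$\zeta \mapsto \Vh_{13}(\io \ot \be)(\zeta)$ defines a coaction on $H \ot B$ compatible with
$\be$. The associated coaction on $\K \ot B$ is $\Ad(\Vh_{13}) \circ (\io \ot \be)$. It acts as
$\deh$ on $\Ah \ot 1$. It fixes $A \ot 1$ and $1 \ot \te(C)$, and by \eqref{eq.b} it sends
$Z_{01}X_{02}$ to $\Ad(\Vh_{13})(Z_{01}w^\pi_{03}X_{02}) = Z_{01}X_{02}$. So it fixes $\Psi(P)$
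and is the dual coaction.
\end{proof}

\section{Induced coactions and Green imprimitivity}\label{sec.green}

{\it In this section and the next, $(A,\de)$ is regular.} As in \cite{Vaes}, we look for the
induced algebra inside
$$\Ctil = \{\, z \in \M(\K \ot C) \mid \text{the first leg of $z$ lies in $M$ and}\;\;
(\al \ot \io)(z) = (\io \ot \eta)(z) \,\} \; .$$
Recall that $(\al \ot \io)(z) = \Ad(Z_{21})(z_{13})$. The following are Theorems 7.2 and 7.3 of
\cite{Vaes}.

\begin{theorem}\label{thm.exist}
The algebra $\Ctil$ has exactly one model $\Ind C$. In other words, exactly one
\cst-subalgebra $\Ind C \subset \Ctil$ has the following three properties.
\begin{itemize}
\item $\de \ot \io$ restricts to a continuous coaction of $(A,\de)$ on $\Ind C$.
\item $\de \ot \io$ is a strict map from $\Ctil$ into $\M(\K \ot \Ind C)$.
\item $[(\Ind C)(H \ot C)] = H \ot C$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm.green}
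If $(A,\de)$ is strongly regular, there are canonical Morita equivalences
$$\Ahu \lfull \Ind C \Morita \Ahu_1 \lfull C \qquad\text{and}\qquad
\Ah \lred \Ind C \Morita \Ah_1 \lred C \; ,$$
covariant for the dual coaction on the left and $\be$ on the right. The second is obtained from
the first by composing with the regular representation $\Bf \to \Br$. For the second alone,
regularity suffices.
\end{theorem}

We shall transport the model $P$ of $\Ptil$ to a model of $\Ctil$. This takes two lemmas. The
first isolates the uniqueness argument of \cite{Vaes}, which here gives existence as well.

\begin{lemma}\label{lem.absorb}
Let $D$ be a model of $N$. If a continuous subspace $\cX \subset N$ contains a bounded net
$(e_i)$ converging strictly to $1$, then $[\cX D] = D$. In particular, $N$ has no other model.
\end{lemma}

\begin{proof}
Each map $(\om \ot \io)\ga$ is strict from $N$ into $\M(D)$. By \eqref{eq.slice}, we get
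$\cX \subset \M(D)$. If $\om$ is a state, the elements $(\om \ot \io)\ga(e_i)$ belong to $\cX$
and converge to $1$ strictly in $\M(D)$. Hence $[\cX D] = D$. If $D_0$ is a second model, its
approximate unit converges strictly to $1$. So $D = [D_0 D]$ and, by symmetry, $D_0 = [D D_0]$.
Taking adjoints gives $D = D_0$.
\end{proof}

\begin{notation}
Put $\cI = \{ u \in \B(H_1,H) \mid u\,\ka_1(y) = \pih(y)\,u \;\text{for all}\; y \in \Mh_1 \}$
and
$$\cS = [\, (1 \ot \xi^*)\,W\,(1 \ot u) \mid \xi \in H , \; u \in \cI \,]
\subset \B(H \ot H_1,H) \; ,$$
where $\xi^* : H \to \C$ is the functional given by $\xi$. Tensoring with the identity of $C$,
we view $\cS$ inside $\cL(H \ot H_1 \ot C,H \ot C)$. Its first leg lies in $M$.
\end{notation}

\begin{lemma}\label{lem.S}
\begin{enumerate}
\item $\cS \Ptil \cS^* \subset \Ctil$ and $\cS^* \Ctil \cS \subset \Ptil$.
\item $\cS$ is continuous.
\item The linear spans of $\cS^*\cS$ and of $\cS\cS^*$ each contain a bounded net converging
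strictly to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s = s(\xi,u) = (1 \ot \xi^*)W(1 \ot u)$.

1. The definition of $\cI$ gives $u_2 v_{23} = w^\pi_{32}u_2$. So by \eqref{eq.a},
$$W_{12}\,u_2\,v_{23}Z_{31} = W_{12}\,w^\pi_{32}Z_{31}\,u_2 = Z_{31}W_{12}\,u_2 \; .$$
Applying $\xi^*$ to the second leg, we find $(s \ot 1)\,v_{23}Z_{31} = Z_{21}(s \ot 1)$. Thus
$s \ot 1$ intertwines the unitaries that define $\Ptil$ and $\Ctil$. As $s$ acts trivially on
$C$, both inclusions follow.

2. We have $\ga(s) = \xi_3^* W_{13}W_{23}u_3$. So it suffices to know that
$$[(A \ot H^*)W] = A \ot H^* = [(1 \ot H^*)W(A \ot 1)] \; .$$
The first equality holds because $W \in \M(A \ot \K)$, and the second by \eqref{eq.reg}.

3. The representations $\ka_1$ and $\pih$ of $\Mh_1$ are faithful and normal, so each is
contained in a multiple of the other. The components of the two embeddings give families
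$(u_i)$ and $(r_k)$ in $\cI$ with $\sum_i u_i^*u_i = 1$ and $\sum_k r_kr_k^* = 1$. For an
orthonormal basis $(\xi_n)$ and a unit vector $\xi$ of $H$, it follows that
$$\sum_{n,i} s(\xi_n,u_i)^*\,s(\xi_n,u_i) = 1 \qquad\text{and}\qquad
\sum_k s(\xi,r_k)\,s(\xi,r_k)^* = 1 \; .$$
The finite partial sums are positive contractions converging strongly. So they converge strictly
after tensoring with the identity of $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.exist}]
Uniqueness is contained in Lemma \ref{lem.absorb}. For existence, define
$$\F = [\cS P] \qquad\text{and}\qquad \Ind C = [\F\F^*] = [\cS P \cS^*] \subset \Ctil \; .$$
Both spaces are continuous. By Lemma \ref{lem.S}, we can apply Lemma \ref{lem.absorb} to the
model $P$ of $\Ptil$ and to $\cX = [\cS^*\cS]$. It gives $[\cS^*\cS P] = P$. Hence
\begin{equation}\label{eq.F}
[\F^*\F] = P \qquad\text{and}\qquad [\F\F^*\F] = \F \; ,
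\end{equation}
so that $\Ind C$ is a \cst-algebra. It is non-degenerate, because $[(\Ind C)(H \ot C)]$ contains
$$[\F(H \ot H_1 \ot C)] = [\cS(H \ot H_1 \ot C)] = H \ot C \; .$$

It remains to prove the second property. By \eqref{eq.slice}, the elements $f = \ga(s)k$ with
$s \in \cS$ and $k \in \K \ot P$ span a dense subspace of $\K \ot \F$. For $z \in \Ctil$ we have
$s^*z^*zs \in \Ptil$ and
$$\|\ga(z)f\|^2 = \|k^*\,\ga(s^*z^*zs)\,k\| \; .$$
Since $P$ is a model of $\Ptil$, the map $z \mapsto \ga(z)f$ is therefore continuous on bounded
sets, from the strict topology to the norm topology. Take a bounded net $(e_i)$ in the span of
$\cS\cS^*$ converging strictly to $1$. Then $\ga(z)f$ is the norm limit of the elements
$$\ga(e_iz)f \in [\ga(\cS)\,\ga(\cS^*zs)\,k] \subset [\ga(\cS)(\K \ot P)] = \K \ot \F \; .$$
Multiplying on the right by $\K \ot \F^*$, we conclude that for every $d \in \K \ot \Ind C$ the
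map $z \mapsto \ga(z)d$ takes values in $\K \ot \Ind C$ and is continuous in the same sense.
Taking adjoints gives the same for $z \mapsto d\,\ga(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.green}]
By \eqref{eq.F},
$$\Lambda = \begin{pmatrix} \Ind C & \F \\ \F^* & P \end{pmatrix}$$
is a \cst-algebra whose corner projections $p$ and $q$ are full. Its four entries are
continuous, so $\ga$ is a continuous coaction on $\Lambda$, and it fixes $p$ and $q$. These
projections remain full in $\Ah \ltimes \Lambda$ and are fixed by the dual coaction. By Lemma
\ref{lem.corner}, $p(\Ah \ltimes \Lambda)q$ is a covariant Morita equivalence between
$\Ah \ltimes \Ind C$ and $\Ah \ltimes P$. With Proposition \ref{prop.P} we obtain, covariantly,
$$\Ah \ltimes \Ind C \;\Morita\; \Ah \ltimes P \;\cong\; \K \ot B \;\Morita\; B \; .$$
Since $p(\Ah \ltimes \Lambda)q = [\F\,(\Ah \ltimes P)]$, the resulting \cst-$B$-module is
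$\F \ot_\Psi (H \ot B)$. No choice enters the construction. Each step commutes with the quotient
maps from full to reduced crossed products, as one sees on the generators from \eqref{eq.Psi}.
So the reduced bimodule is the full one tensored over $\Bf$ with $\Br$.
\end{proof}

\section{Homogeneous spaces and Mackey imprimitivity}\label{sec.mackey}

Let $Q = \{ x \in M \mid \al(x) = x \ot 1 \}$. We now obtain Theorems 6.1 and 6.2 of
\cite{Vaes}.

\begin{theorem}
There is exactly one strongly dense \cst-subalgebra $D \subset Q$ such that $\de$ restricts to a
continuous coaction on $D$ and to a strict map $Q \to \M(\K \ot D)$. If $(A,\de)$ is strongly
regular, there are canonical covariant Morita equivalences
$$\Ahu \lfull D \Morita \Ahu_1 \qquad\text{and}\qquad \Ah \lred D \Morita \Ah_1 \; ,$$
the second being the first composed with the regular representation.
\end{theorem}

\begin{proof}
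Take $C = \C$ in Theorems \ref{thm.exist} and \ref{thm.green}. Then $\Ctil = Q$, and on bounded
sets its strict topology is the strong$^*$ topology. A strongly dense subalgebra is
non-degenerate, so we only have to check that $D = \Ind \C$ is strongly dense. We have
$\de(Q) \subset \M(\K \ot D) \subset \B(H) \ot D''$. For every coaction $\mu : N \to M \ot N$ on
a von Neumann algebra, $\mu(N)$ and $\B(H) \ot 1$ generate $\B(H) \ot N$
\cite[Theorem 2.6]{V01}. Applied to $\de : Q \to M \ot Q$, this gives $Q \subset D''$.
\end{proof}

For $C = \C$, the map $\io \ot \ka_1$ identifies $P$ with the reduced crossed product
$[\al(A)(1 \ot \Jh_1\Ah_1\Jh_1)]$ of $A$ by right translations. So $\F$ is a covariant Morita
equivalence between $D$ and this crossed product, which is \cite[Corollary 6.4]{Vaes}.

\section{Final remarks}

Regularity of $(A,\de)$ was used twice, in \eqref{eq.onto} and for the continuity of $\cS$.
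Strong regularity was used once, for the injectivity of $\Phi$. That regularity is enough for the
reduced theory was already observed in \cite[Section 6]{Vaes} and \cite[Section 3]{Kitamura}.
We assumed no regularity of the subgroup, no injectivity of $\eta$ and no separability.

By the uniqueness statements, our algebras $\Ind C$ and $D$ are the ones constructed in
\cite{Vaes}. We have not revisited the applications in Sections 8--10 of that paper, which
concern restricted coactions, the characterization of induced coactions and Mansfield's theorem.

\end{document}
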